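\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{qn}{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\dep}{\mathsf{dep}}

\title{Sparse Covers and $(1+\eps)$-Approximate Distance Sketches\\ in Monotone Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Esperet, Harms, and Kupavskii asked which monotone graph classes have constant-size sketches that
distinguish $\dist(x,y)\le r$ from $\dist(x,y)>\alpha r$, at every scale $r$. We show that a monotone
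class with such sketches for \emph{some} constant $\alpha$ has them for \emph{every} $\alpha>1$, and that
the decoder need only evaluate a disjunction of equality tests. These classes are exactly the monotone
classes of finite Assouad--Nagata dimension, and exactly those that exclude, for some cubic graph,
all of its subdivisions whose paths have lengths within a factor 2 of each other. For $\alpha=1+\eps$,
the sketch size is quasi-polynomial in $1/\eps$.
\end{abstract}

\section{Introduction}

We are interested in how well distances in a graph can be compared with a threshold using a constant
number of bits per vertex. An \emph{$\alpha$-approximate distance threshold (ADT) sketch} gives random
labels to the vertices, from which a decoder can tell $\dist(x,y)\le r$ from $\dist(x,y)>\alpha r$ with
probability at least $2/3$. A class is \emph{ADT sketchable} if, for some constant $\alpha$, this can be done with
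labels whose size depends neither on the graph nor on $r$.

Esperet, Harms, and Kupavskii \cite{EHK} studied sketching in \emph{monotone} classes, that is, classes
closed under taking subgraphs. They characterized adjacency sketching by bounded arboricity and
small-distance sketching by bounded expansion. In both cases they found that, when constant-size
sketches exist at all, they can be taken to be \emph{disjunctive}: the labels are deterministic lists of names,
and randomness is used only to test names for equality. For ADT sketching they proved that bounded
expansion is necessary, that excluding a minor is sufficient, and that no unbounded upper bound on the
expansion is sufficient. They left the characterization as their main open problem. They also raised
the problem of taking $\alpha$ arbitrarily close to 1. We settle both problems for monotone classes.

\subsection{Motivation and Related Work}

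The disjunctive ADT sketches of \cite{EHK} come from \emph{sparse covers}, whose existence at all
scales is the same as finite Assouad--Nagata dimension. Proper minor-closed classes have sparse covers, by
the method of Klein, Plotkin, and Rao \cite{KPR93}. Their dimension is in fact at most 2, as shown by
Liu \cite{Liu23} and Distel \cite{Dis23}, following work of Bonamy et al.\ \cite{BBE24}. Distel also showed
that a \emph{subdivision-closed} class has finite dimension if and only if it excludes a minor. Recently,
finite dimension was established for classes excluding a fat minor \cite{HIMW26,CH26}, and
single-scale consequences of excluding a shallow fat minor were obtained in \cite{FLMPP26}.

The closest earlier work for $\alpha=1+\eps$ is that of Bourneuf and Pilipczuk \cite{BP25}. They bounded
a metric version of the weak coloring numbers in proper minor-closed classes, using the buffered cop
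decompositions of Chang et al.\ \cite{CCL24} and a counting lemma of Filtser \cite{Fil24}. By the
argument in Section~\ref{sec:upper}, their bound gives $(1+\eps)$-ADT sketches of size polynomial in $1/\eps$
for those classes.

The bounds on the dimension and on the coloring numbers just mentioned all assume an excluded minor or fat minor.
An ADT sketchable monotone class need not exclude either (Example~\ref{ex:cliques}).

\subsection{Our Results}

A subdivision of a graph $H$ is \emph{balanced} if, among the paths that replace the edges of $H$, the
longest is at most twice as long as the shortest. There is no restriction on how long the paths are. A graph
\emph{avoids} $H$ if none of its subgraphs is a balanced subdivision of $H$.

\begin{thm}\label{thm:main}
For a monotone class $\F$, the following are equivalent:
\begin{enumerate}[itemsep=0pt]
\item $\F$ is ADT sketchable.
\item For every $\eps>0$, $\F$ has a constant-size disjunctive $(1+\eps)$-ADT labelling scheme.
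\item $\F$ has a sparse cover scheme, i.e.\ it has finite Assouad--Nagata dimension.
\item There is a cubic graph $H$ such that $\F$ contains no balanced subdivision of $H$.
\end{enumerate}
\end{thm}

\noindent
So, in a monotone class, an arbitrary randomized sketch with any constant approximation factor can be
replaced by a disjunction of equality tests with approximation factor $1+\eps$. The main work is to
derive (2) and (3) from (4), which we do in the following quantitative form.

\begin{thm}\label{thm:quant}
Let $H$ be cubic and $h=|V(H)|+|E(H)|$. The class of graphs avoiding $H$ has
\begin{enumerate}[itemsep=0pt]
\item a $(\sigma,\tau)$-sparse cover scheme with $\sigma=h^{O(1)}$ and $\tau=O(h\log h)$; and
\item for $0<\eps\le 1/2$, a distance-invariant disjunctive $(1+\eps)$-ADT labelling scheme, and
hence a sketch with one-sided error, of size $2^{O_H(\log^4(1/\eps))}$.
\end{enumerate}
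\end{thm}

\noindent
Taking $\eps=1/(2r)$ gives a quantitative form of the inclusion $\mathsf{ADT}\subseteq\mathsf{SD}$ of
\cite{EHK}. Unlike the original proof, ours does not use the theorem of Liu and Montgomery on clique subdivisions.

\begin{corollary}
In an ADT sketchable monotone class, whether $\dist(x,y)\le r$ can be decided from sketches of size
$2^{O(\log^4 (2r))}$.
\end{corollary}

\noindent
It was also left open in \cite{EHK} whether an ADT sketchable monotone class can have non-constant expansion.

\begin{example}\label{ex:cliques}
Replace the edges of $K_n$ by paths of lengths $10,10^2,10^3,\dots$, and let $\F$ consist of all
subgraphs of these graphs, for all $n$. In a subdivision of $K_4$ belonging to $\F$, each of the six paths has
length in $[10^k,\frac{10}{9}10^k]$ for a different integer $k$, so the subdivision is not balanced. Thus $\F$ satisfies
Theorem~\ref{thm:main}. Yet $\F$ has every clique as a minor, and even as an arbitrarily fat minor.
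\end{example}

\subsection{Discussion and Open Problems}

Monotonicity cannot be weakened to heredity in Theorem~\ref{thm:main}. The components of a threshold
graph have diameter at most 2, so hashing the name of the component is a 2-ADT sketch. But threshold
graphs are not stable, and therefore not adjacency sketchable \cite{HWZ22}. Hence they have no
constant-size $(1+\eps)$-ADT sketch for $\eps<1$.

Two quantitative statements that hold for proper minor-closed classes remain open in our setting.

\begin{qn}
Does every ADT sketchable monotone class have Assouad--Nagata dimension at most 2?
\end{qn}

\begin{qn}
Can the size in Theorem~\ref{thm:quant}(2) be made polynomial in $1/\eps$?
\end{qn}

\section{Preliminaries}

Graphs are finite and unweighted, logarithms are to base 2, and thresholds $r$ are positive integers. The distance
$\dist_G(x,y)$ is infinite if $x$ and $y$ do not lie in a common component of $G$.

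We follow the definitions of \cite{EHK}. A sketch or labelling scheme is \emph{distance-invariant} if its
decoder does not depend on $r$. In a \emph{disjunctive $\alpha$-ADT labelling scheme}, for each graph and
each $r$, every vertex receives a \emph{prefix} of $s$ bits and a list of $k$ \emph{equality codes}, which are
arbitrary integers. The prefixes of $x$ and $y$ select a set of pairs of positions. The decoder accepts if, for
some selected pair $(i,j)$, the $i$th code of $x$ equals the $j$th code of $y$. It must accept when
$\dist(x,y)\le r$ and reject when $\dist(x,y)>\alpha r$. The size of the scheme is $s+k$.

A \emph{$(\sigma,\tau,\Delta)$-sparse cover} of $G$ is a family of vertex sets, each of diameter at most
$\Delta$ in the metric of $G$, such that every ball of radius $\Delta/\sigma$ lies in one of the sets and no
vertex lies in more than $\tau$ of them. A class has a \emph{$(\sigma,\tau)$-sparse cover scheme} if each of
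its graphs has such a cover for every $\Delta>0$.

The only outside results needed for Theorems~\ref{thm:main} and~\ref{thm:quant} are the following.

\begin{proposition}[\cite{EHK}, Propositions 2.3 and 5.1, Theorems 5.6 and 5.14]\label{prop:ehk}\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item A disjunctive scheme with $s$ prefix bits and $k$ codes gives a sketch of size $O(s+k\log k)$ with
one-sided error.
\item A class with a constant-size $\alpha$-ADT sketch has one that is distance-invariant.
\item The class of graphs of maximum degree at most 3 is not ADT sketchable.
\item A class with a sparse cover scheme is ADT sketchable.
\end{enumerate}
\end{proposition}

\section{Balanced Subdivisions}

\subsection{ADT Sketching Excludes Balanced Subdivisions}

The following is a variant of the subdivision reductions in \cite{EHK}.

\begin{lemma}\label{lem:lower}
A monotone class that contains a balanced subdivision of every cubic graph is not ADT sketchable.
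\end{lemma}
\begin{proof}
Suppose that it has a constant-size $\alpha$-ADT sketch, which we may take to be distance-invariant.
Any graph $X$ of maximum degree at most 3 is a subgraph of a cubic graph. So the class contains a
subdivision $X'$ of $X$ whose paths have lengths in $[\ell,2\ell]$, for some integer $\ell\ge1$. On $V(X)$ we have
$\ell\cdot\dist_X\le\dist_{X'}\le2\ell\cdot\dist_X$. The sketch of $X'$ for threshold $2\ell r$ is
therefore a $2\alpha$-ADT sketch of $X$ for threshold $r$. This contradicts Proposition~\ref{prop:ehk}(c).
\end{proof}

\subsection{Biclique Minors Must Span Many Scales}

A \emph{model} of $K_{q,q}$ consists of disjoint trees $A_1,\dots,A_q,B_1,\dots,B_q$ in $G$ and one chosen
edge between each $A_i$ and each $B_j$. A \emph{passage} through one of the trees is a path formed by
two chosen edges incident with that tree and the path in the tree between them. Each passage thus
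involves three trees. A \emph{submodel} is obtained by discarding trees.

\begin{lemma}\label{lem:halve}
Let $G$ avoid the cubic graph $H$, let $h=|V(H)|+|E(H)|$, and let $\Lambda\ge\ell>0$. Suppose that in a
model of $K_{q,q}$ all passages have length at most $\Lambda$, and that every submodel of $K_{q_0,q_0}$
has a passage of length at least $\ell$. Then
\[ q<q_0+58h\,(1+\log(\Lambda/\ell)). \]
\end{lemma}
\begin{proof}
Consider a model whose passages have length at most $\lambda$, and call a passage \emph{long} if its
length exceeds $\lambda/2$. We claim that there are no $29h$ long passages involving pairwise disjoint
triples of trees.

Suppose that there are. Each triple can also be sacrificed to supply one spare tree on either side.
Give each vertex $u$ of $H$ a spare $A$-tree $A_u$. Give each edge of $H$ a spare $B$-tree and 14
\emph{blocks}. Here a block is a long passage together with one spare tree, arranged as a sequence of four
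trees of types $A,B,A,B$. This uses at most $29h$ triples.

For an edge $uv$ of $H$, follow the chosen edges from $A_u$ through its spare $B$-tree, then through its
first $i$ blocks, and then to $A_v$. Let $\mu_i$ be the length of the resulting path between $A_u$ and $A_v$. Then
\[ \mu_0\le\lambda,\qquad \mu_{i+1}\le\mu_i+5\lambda,\qquad \mu_i\ge i\lambda/2, \]
so $7\lambda\le\mu_i\le12\lambda$ for some $i\le14$. Use this path for $uv$. In each $A_u$, join the ends
of the three paths to their median in the tree; this adds at most $\lambda$ at each end of a path. We
obtain a subdivision of $H$ with all lengths in $[7\lambda,14\lambda]$, which proves the claim.

By taking a maximal family of disjoint triples, we can therefore destroy all long passages by discarding
at most $58h$ trees on each side. Repeat this $\lfloor\log(\Lambda/\ell)\rfloor+1$ times, starting with
$\lambda=\Lambda$ and halving $\lambda$ each time. All remaining passages are then shorter than $\ell$, so
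some side has fewer than $q_0$ trees left.
\end{proof}

\section{Decomposing Graphs Without Balanced Subdivisions}

Both parts of Theorem~\ref{thm:quant} follow from one decomposition.

\begin{thm}\label{thm:dec}
There is an absolute constant $c$ for which the following holds. Let $H$ be cubic, let $h=|V(H)|+|E(H)|$, let
$\kappa\ge100$ and $b\ge1$ be integers, and put
\[ m=\lceil c\,h\log(h\kappa)\rceil,\qquad \delta=20m^8b,\qquad P=10^6m^3. \]
If $G$ avoids $H$, then $V(G)$ has a partition $C_1,\dots,C_N$ with the following properties, where
$G_a=G[C_a\cup\dots\cup C_N]$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $C_a$ contains a shortest path $S_a$ of $G_a$, and every vertex of $C_a$ is within distance
$\delta$ of $S_a$ in $G_a$.
\item Every vertex $x$ has $\dist_{G_a}(x,C_a)\le b$ for at most $m+1$ indices $a$.
\item Every vertex $x$ has $\dist_{G_a}(x,C_a)\le\kappa\delta/2$ for at most $(10\kappa m^8+1)^P$ indices $a$.
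\end{enumerate}
\end{thm}

Our starting point is the cop decomposition \cite{And86,AGGNT19}. It removes shortest paths one at a time
and joins each new piece to all older pieces that it can reach, so that a vertex which can reach many
pieces yields a large clique minor. In our setting a clique minor gives a contradiction only if it spans few
scales. We therefore join a piece only to nearby pieces. The joining paths are themselves new pieces, which
need the same treatment at a smaller scale, and this leads to a hierarchy of levels. The number of pieces
near a vertex increases when we pass from one level to the next lower one, and we spend two rounds on each
level to bring it down again.

At the bottom of the hierarchy we thicken the paths, so that a piece which is cut off from a vertex is also
far from it. This idea is due to Chang et al.\ \cite{CCL24}. Their rule relies on the global tree structure of the
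decomposition, and we replace it by a local one.

\paragraph{Parameters.}
Put $R=20mb$, $\Gamma=R/8$, $m_j=4^jm$, and $p_j=1000m_j^2$. Rounds are numbered $i=1,2,\dots$, and round
$i$ has \emph{level} $j=\lceil i/2\rceil$. Define
\[ \delta_0=\delta=m^7R,\qquad \rho_1=\kappa\delta,\qquad
   \rho_{i+1}=m_j^3\rho_i,\qquad \delta_i=\rho_{i+1}/100\quad(i\ge1,\ j=\lceil i/2\rceil). \]
We have $\log(\rho_{2j+1}/R)=O(\log\kappa+(j+1)\log m+j^2)$. So if $c$ is large enough, then for all $i\ge 1$
and $j=\lceil i/2\rceil$,
\begin{gather}
\delta_{i-1}\le\rho_i/100,\qquad 4(p_j+1)\rho_i\le\delta_i,\qquad 20R(P^2+1)\le\delta/2,\label{eq:scales}\\
\lfloor m/2\rfloor\ge2+58h\,(1+\log(\rho_1/R)),\label{eq:bottom}\\
m_j/2\ge m+1+58h\,(1+\log(2\rho_{2j+1}/R)).\label{eq:levels}
\end{gather}

\subsection{Growing the Cells}\label{sec:cells}

We maintain a set $U$ of \emph{free} vertices, initially $V(G)$, and \emph{insert} paths $S_1,S_2,\dots$,
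called \emph{strands}, until $U$ is empty. Write $\dom(S)$ for the graph $G[U]$ just before $S$ is
inserted. The strand $S$ will always be a shortest path of $\dom(S)$. We explain in
Section~\ref{sec:strands} how it is chosen.

Each vertex $w$ removed from $U$ joins the \emph{cell} $C(Z)$ of one strand $Z$ and receives a depth
$\dep(w)$. For a free vertex $x$, let $D(x,Z)$ be the minimum of $\dep(w)+\text{length}(Q)$ over all
paths $Q$ from $x$ to a vertex $w\in C(Z)$ whose other vertices are free. (It is $\infty$ if there is no such path.) Define
\[ f(x,Z)=\min\{D(x,Z),R\},\qquad
   \lambda(x,Z)=\frac1{8m}\sum_{X\text{ older than }Z}\bigl(R-f(x,X)\bigr), \]
and define the \emph{score} $s(x,Z)=\Gamma-D(x,Z)-\lambda(x,Z)$. Inserting $S$ consists of two steps.

\begin{description}
\item[Core.] Call a free vertex $y$ \emph{heavy} if $D(y,Z)\le R$ for at least $m$ strands $Z$. Let $W$ be
the set of vertices within distance $R$ of a heavy vertex in $G[U]$. The \emph{core} of $S$ is the union
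of $S$ and all components of $G[W]$ that meet $S$. Move the core from $U$ to $C(S)$, with depth 0.
\item[Growth.] While some score is nonnegative, choose a pair $(x,Z)$ of maximum score, and move $x$ from
$U$ to $C(Z)$ with depth $D(x,Z)$. We say that $Z$ \emph{absorbs} $x$. Note that $Z$ may be older than $S$.
\end{description}

\noindent
A \emph{move} is the removal of a core or the absorption of one vertex, and a \emph{state} is the situation between two
moves. A state is \emph{stable} if all scores are negative. Cores are removed exactly in the stable states with $U\neq\emptyset$.

\begin{lemma}\label{lem:basic}
The following hold throughout the construction.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $D(x,Z)$ never decreases while $x$ is free, and it changes by at most 1 along an edge of $G[U]$.
\item Every free $x$ has $D(x,Z)\le R$ for at most $m$ strands $Z$. Hence $0\le\lambda(x,Z)\le\Gamma$, and
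$\lambda(\cdot,Z)$ changes by at most $1/4$ along an edge of $G[U]$.
\item A vertex absorbed by $Z$ has depth at most $\Gamma$, and has a neighbor in $C(Z)$ of depth one less.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because an absorbed vertex keeps its value of $D$ as its depth, and all other removals only
destroy paths.

For (b), by (a) we need only consider the removal of the core of a new strand $S$. Suppose that $x$ stays
free and $D(x,S)\le R$. If $x$ had been heavy, its ball of radius $R$ in $\dom(S)$ would be a connected
subset of $W$ meeting the core, so $x$ would belong to the core. Hence $x$ counts at most $m-1$ older
strands. Along an edge, at most $2m$ terms of the sum defining $\lambda$ change, each by at most 1.

For (c), a nonnegative score gives $D(x,Z)\le\Gamma$. If the second vertex of a path attaining $D(x,Z)$
were free, it would have a larger score than $x$ by (b). So that vertex lies in $C(Z)$.
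\end{proof}

\noindent
Let $C_a$ be the final cell of $S_a$, and define $G_a$ as in Theorem~\ref{thm:dec}. Then $G_a\subseteq\dom(S_a)$.

\begin{lemma}\label{lem:buffer}
If $u$ is free in a stable state after the insertion of $S_a$, and $\dist_{G_a}(u,C_a)\le b$, then
$D(u,S_a)<R$ in that state.
\end{lemma}
\begin{proof}
Write $X=S_a$, and let $v_0,\dots,v_n=u$ be a path in $G_a$ with $v_0\in C_a$ and $n\le b$. For a free
vertex $v$, put
\[ s^+(v)=\max\bigl\{0,\max_Z s(v,Z)\bigr\},\qquad e(v)=\frac{f(v,X)}{8m}-s^+(v). \]
We show by induction on $k$ that $e(v_k)\le\Gamma/(8m)+2k$ in every state in which $X$ exists and $v_k$ is
free. This suffices: in a stable state $s^+=0$, so $f(u,X)\le\Gamma+16mb<R$.

If $v_0$ is free, then $X$ absorbs it later, so $D(v_0,X)\le\Gamma$. Now let $k\ge1$ and $w=v_{k-1}$. If $w$ is
free, then $e(v_k)\le e(w)+2$ by Lemma~\ref{lem:basic}. If $w$ is already in $C(X)$, then $D(v_k,X)\le\Gamma+1$.

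Otherwise $w$ is already in the cell of a strand $Z$ younger than $X$. Use primes for the state just before
$w$ was removed. We have
\[ \Gamma-\dep(w)-\lambda'(w,Z)\ge (s^+)'(w). \]
Indeed, if $w$ was absorbed, then $(w,Z)$ had maximum score and equality holds. If $w$ is in the core of
$Z$, then that state was stable, $\dep(w)=0$, and $\lambda'(w,Z)\le\Gamma$.

Now treat the term of $X$ in $\lambda$ separately. The other terms do not increase with time, and in the primed state
$v_k$ and $w$ were adjacent and free. Therefore
\[ \lambda(v_k,Z)\le\lambda'(w,Z)+\frac14-\frac{f(v_k,X)-f'(w,X)}{8m}. \]
Since $D(v_k,Z)\le\dep(w)+1$, the two inequalities give
\[ s^+(v_k)\ge s(v_k,Z)\ge (s^+)'(w)-\frac54+\frac{f(v_k,X)-f'(w,X)}{8m}. \]
That is, $e(v_k)\le e'(w)+5/4$, which completes the induction.
\end{proof}

\subsection{Choosing the Strands}\label{sec:strands}

Fix $J\ge1$ with $m_J\ge|V(G)|$. Every strand will have a \emph{level} in $\{1,\dots,J\}$ and an integer
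\emph{color}. A strand of level $J$ has color 0. Every other strand has a positive color and an \emph{owner},
which is a strand of larger level.

For $0\le j<J$, a \emph{$j$-hub} is a strand of level greater than $j$. Its \emph{$j$-territory} is defined by
\[ T_0(S)=C(S),\qquad
   T_j(S)=T_{j-1}(S)\cup\bigcup\{T_{j-1}(L): L\text{ has level }j\text{ and owner }S\}. \]
For each $j$, these territories partition the removed vertices, and $T_j(S)\subseteq V(\dom(S))$. The
\emph{$j$-color} of a $j$-hub is its color if its level is $j+1$, and is 0 otherwise. A $j$-hub of $j$-color
$\gamma$ belongs to the \emph{group} $\lfloor\gamma/(200m_j)\rfloor$ of $j$-hubs.

While $U\ne\emptyset$, we pick a free vertex and \emph{add} it as a strand of level $J$. To add a strand $S$ of
level $k$, we first insert it as in Section~\ref{sec:cells}. Then, for $j=1,\dots,k-1$ in this order, we run round $2j$ of $S$
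followed by round $2j-1$ of $S$.

\paragraph{Round $i$ of $S$.}
Let $j=\lceil i/2\rceil$. If $i$ is odd, the \emph{partners} of $S$ are all the older $j$-hubs. If $i$ is even, they
are the older $j$-hubs in the same group as $S$.

A \emph{bridge} to a partner $X$ is a path of length at most
$3\rho_i$ in $G[U]$ from a neighbor of $T_j(S)$, called its \emph{start}, to a neighbor of $T_j(X)$. It is
\emph{new} if its start is at distance more than $\delta_i$ in $\dom(S)$ from the start of every bridge to $X$
added earlier in this round.

While there is a new bridge, choose one, say $L$, that is a shortest path of $G[U]$; this is possible
because being new depends only on the start and the partner. Give $L$ the least positive color of the same parity as
$i$ that is not used by an earlier bridge of this round whose start is within distance $10\rho_i$ of
the start of $L$ in $\dom(S)$. Then add $L$, recursively, as a strand of level $j$ with owner $S$.

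\medskip
Every insertion removes a vertex, so the construction terminates. Between the insertion of a $j$-hub and
the end of its rounds of level $j$, only strands of level at most $j$ are inserted. So at most one $j$-hub
has unfinished rounds of level $j$ at any time. Once a $j$-hub has finished its rounds of level at most $j$,
its $j$-territory grows only by absorption; in particular, this is so from the moment a younger $j$-hub is inserted.

\paragraph{Parents.}
The \emph{parent} of an absorbed vertex is a neighbor given by Lemma~\ref{lem:basic}(c). The parent of a core
vertex outside its strand is the next vertex on a shortest path to the strand inside the core. On a bridge, parents
point towards the start, and the parent of the start is a neighbor in the territory $T_j(S)$ of its owner at that time.
No vertex is removed before its parent. The \emph{parent path} from a vertex of $T_j(S)$ stays in $T_j(S)$ until it
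reaches $S$.

A free vertex $x$ \emph{sees} a set $T$ of removed vertices \emph{within} $d$ if there is a path of length
at most $d$ from $x$ to $T$ in which only the last vertex is not free. Following parents back through
absorbed vertices gives the following observation.
\begin{itemize}
\item[($*$)] If a bridge of level $j$ from $S$ to $X$ is added, and it ends within distance $d$ of a vertex $y$ in $\dom(S)$, then
just before $S$ was inserted, $y$ saw $T_j(X)$ within $d+1+\Gamma$.
\end{itemize}

\subsection{Few Territories Are Visible}

\emph{Part $0$} of a strand $S$ is $C(S)\setminus V(S)$. For $i\ge1$ and $j=\lceil i/2\rceil$, \emph{part $i$} of $S$ is
the union of the sets $T_{j-1}(L)$ over the bridges $L$ added in round $i$ of $S$. Call a state \emph{good} if:
\begin{itemize}[itemsep=0pt]
\item[(A)] for all $S$ and $i\ge0$, every parent path starting in part $i$ of $S$ leaves that part within $\delta_i$ steps;
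\item[(B)] every strand of level $j<J$ has color at most $2p_j$.
\end{itemize}
We first derive consequences of these conditions, and then show that they always hold.

\begin{lemma}\label{lem:trees}
Let $S$ be a $j$-hub, in a state where (A) holds for all $i\le2j$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The parent path from any vertex of $T_j(S)$ reaches $S$ within $2\delta_{2j}$ steps.
\item For any vertex $y$ of $\dom(S)$, the vertices of $T_j(S)$ within distance $2\delta_{2j}$ of $y$ in
$\dom(S)$ lie in a tree of diameter at most $12\delta_{2j}$ in $G[T_j(S)]$.
\item Suppose that round $i\in\{2j-1,2j\}$ of $S$ had finished by an earlier state $t$. Then the parent path from any
vertex of $T_j(S)$ reaches, within $\rho_i/2$ steps, a vertex that was already removed in state $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
A parent path visits the parts of $S$ in the reverse of the order in which they were begun, and
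$\delta_0+\dots+\delta_{2j}\le2\delta_{2j}$. This gives (a).

In (b), the parent paths reach $S$ at vertices within distance $4\delta_{2j}$ of $y$ in $\dom(S)$. Since $S$ is a
shortest path of $\dom(S)$, these vertices lie on a subpath of length at most $8\delta_{2j}$. Take this subpath
together with the parent paths.

In (c), after state $t$ the territory gains only absorbed vertices and, if $i=2j$, part $i-1$. So
$\delta_{i-1}+\Gamma\le\rho_i/2$ steps suffice.
\end{proof}

\begin{lemma}\label{lem:visible}
Consider a good state and a round number $i$ of level $j<J$. A free vertex $x$ sees within $\rho_i$ the $j$-territories of at
most $m_j$ of the $j$-hubs that have finished round $i$, where for even $i$ we count only the hubs in any one group.
\end{lemma}
\begin{proof}
Suppose that $x$ sees $m_j+1$ of them. Let $X$ and $S$ be two of these hubs, with $X$ older, so that $X$ is a
partner of $S$ in round $i$. Let $t$ be the state in which round $i$ of $S$ ended. Extend the two paths from $x$ to
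$T_j(S)$ and $T_j(X)$ by Lemma~\ref{lem:trees}(c). This shows that in state $t$ there was a bridge from $S$
to $X$ whose start is within distance $2\rho_i$ of $x$ in $\dom(S)$. This bridge was not new, since the round ended. Hence a
bridge to $X$ had been added in that round, starting within distance $\delta_i+2\rho_i$ of $x$ in $\dom(S)$. Its last vertex gives an
edge between $T_j(S)$ and $T_j(X)$. The two ends of this edge are within distance
$\delta_i+5\rho_i+1\le2\delta_{2j}$ of $x$, in $\dom(S)$ and $\dom(X)$ respectively.

Take the $q=m_j/2$ oldest of our hubs as the $A$-side and the $q$ youngest as the $B$-side. These edges and the
trees from Lemma~\ref{lem:trees}(b) form a model of $K_{q,q}$. Its passages have length at most
$12\delta_{2j}+2\le\rho_{2j+1}$.

We claim that every submodel of $K_{m+1,m+1}$ has a passage of length at least $R/2$. Otherwise, take
one of its $B$-trees, lying in $T_j(S)$ say. The ends in this tree of its $m+1$ chosen edges are all within distance $R/2$
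of one of them, $y$, in $\dom(S)$. The other ends lie in the cells of $m+1$ distinct strands $Z$, all older than $S$.
Consider the state just before $S$ was inserted. Each of these other ends was either in $C(Z)$ with depth at most $\Gamma$,
or was free with $D(\cdot,Z)\le\Gamma$, because $Z$ absorbed it later. So $D(y,Z)\le R/2+1+\Gamma\le R$ for $m+1$
strands $Z$. This contradicts Lemma~\ref{lem:basic}(b) and proves the claim.

Now Lemma~\ref{lem:halve}, with $q_0=m+1$, $\ell=R/2$ and $\Lambda=\rho_{2j+1}$, contradicts \eqref{eq:levels}.
\end{proof}

\begin{lemma}\label{lem:pool}
In a good state, the following hold for every free vertex $x$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $x$ sees at most $P$ cells within $\rho_1$.
\item If round $i$ has level $j<J$, then $x$ sees within $\rho_{i+1}$ the $j$-territories of at most $p_j$ of the
$j$-hubs, where for even $i$ we count only the hubs in any one group.
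\end{enumerate}
\end{lemma}
\begin{proof}
Let $0\le j<J$. We claim that, for each $j$-color, $x$ sees within $\rho_{2j+1}$ the $j$-territories of at most
$m_{j+1}+1$ hubs of that $j$-color. If $j+1=J$, this holds because $m_J\ge|V(G)|$.

Otherwise, each $j$-territory $T_j(Z)$ lies in $T_{j+1}(S)$, where $S=Z$ if the $j$-color of $Z$ is 0, and $S$ is the
owner of $Z$ if not. By Lemma~\ref{lem:visible} for round $2j+1$, at most $m_{j+1}+1$ hubs $S$ arise, allowing for one that has not finished this round.
Suppose that $x$ sees the $j$-territories of two bridges of level $j+1$ with the same owner $S$ and the same color. By parity,
they come from the same round $i\in\{2j+1,2j+2\}$. By Lemma~\ref{lem:trees}(a), their starts are within distance
$2(\rho_{2j+1}+2\delta_{2j}+3\rho_i)\le10\rho_i$ in $\dom(S)$. The coloring rule forbids this, and the claim follows.

By (B), all $j$-colors are at most $2p_{j+1}<(200m_j)^2$. So there are at most $200m_j$ groups, each
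containing at most $200m_j$ colors. For $j=0$, the claim gives (a), as $(200m)^2(4m+1)\le P$. For $i=2j$ it gives (b), as
$200m_j(4m_j+1)\le p_j$. For $i=2j-1$, apply Lemma~\ref{lem:visible} for round $2j$ to each group. This
gives at most $200m_j\cdot m_j+1\le p_j$ hubs.
\end{proof}

The next lemma shows that cores stay close to their strands.

\begin{lemma}\label{lem:core}
In a good state, every component of the graph $G[W]$ defined in the Core step has diameter at most $\delta/2$.
\end{lemma}
\begin{proof}
Let $n=P^2+1$. If the lemma fails, then by \eqref{eq:scales} there is a shortest path of $G[W]$ of length $20Rn$. For
$0\le k<n$, let $u_k$ and $u_k'$ be its vertices at positions $20Rk$ and $20Rk+10R$.

The ball of radius $R$ around a heavy vertex in $G[U]$ lies in $W$. So each $u\in W$ has a \emph{list} of $m$ cells,
each of which has a neighbor within distance $2R$ of $u$ in $G[W]$. Any cell in the list of $u_k$ and any cell in the
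list of $u_k'$ therefore have neighbors that are joined by a path in $G[W]$ of length between $6R$ and $14R$. We choose these paths so that their vertices are at
distance between $20Rk-2R$ and $20Rk+12R$ from $u_0$ in $G[W]$. Then paths for different values of $k$ are disjoint. All these
cells are seen from $u_0$ within $20Rn\le\delta/2$, so there are at most $P$ of them by Lemma~\ref{lem:pool}(a).

For $k=0,1,\dots$ in turn, select an unordered pair of distinct cells, one from each of the two lists, that has not been
selected before, and keep the corresponding path. As there are fewer than $n$ pairs, this is impossible for some
$k$. For that $k$, choose disjoint sets of $q=\lfloor m/2\rfloor$ cells from the two lists. Every cell of the first set is
joined to every cell of the second by one of the kept paths, and these paths are disjoint.

Take a tree in each of the $2q$ cells by Lemma~\ref{lem:trees}(b), with $y=u_0$, and attach each path to its tree on the
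second side. We obtain a model of $K_{q,q}$ whose passages have length at most $13\delta\le\rho_1$. Every passage
through a tree on the second side has length at least $R$. Lemma~\ref{lem:halve}, with $q_0=2$, $\ell=R$ and
$\Lambda=\rho_1$, now contradicts \eqref{eq:bottom}.
\end{proof}

\begin{lemma}\label{lem:good}
Every state is good.
\end{lemma}
\begin{proof}
The initial state is good. Consider a later state, and assume that all earlier states are good.

We prove (A) by induction on $i$. For $i=0$, a parent path reaches the core within $\Gamma\le\delta/2$ steps, and then
reaches the strand within $\delta/2$ steps by Lemma~\ref{lem:core}.

Let $i\ge1$ and $j=\lceil i/2\rceil$. A parent path in part $i$ of $S$ passes through a sequence of distinct sets
$T_{j-1}(L)$, and leaves each of them through the start of $L$. By Lemma~\ref{lem:trees}(a) for $j-1$, it spends at most
$2\delta_{2j-2}+3\rho_i+1\le4\rho_i$ steps on each. Suppose that it passes through $p_j+1$ of them. Then the starts of
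$p_j+1$ consecutive bridges are pairwise within distance $4p_j\rho_i\le\delta_i$ in $\dom(S)$. Each bridge was new when it
was added, so their partners are distinct. By ($*$), just before $S$ was inserted, the first of these starts saw the
$j$-territories of $p_j+1$ partners within $\delta_i+3\rho_i+1+\Gamma\le\rho_{i+1}$. This contradicts
Lemma~\ref{lem:pool}(b). So the path leaves part $i$ within $4p_j\rho_i\le\delta_i$ steps.

For (B), let $L$ be a bridge added in round $i$ of $S$. Consider $L$ together with the earlier bridges whose colors it must
avoid. Their starts are pairwise within distance $20\rho_i\le\delta_i$ in $\dom(S)$, so their partners are distinct. By
($*$), just before $S$ was inserted, the start of $L$ saw the $j$-territories of all these partners within $13\rho_i+1+\Gamma\le\rho_{i+1}$.
By Lemma~\ref{lem:pool}(b) there are at most $p_j$ such bridges, including $L$. So the color of $L$ is at most $2p_j$.
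\end{proof}

\subsection{Proof of Theorem~\ref{thm:dec}}

Part (i) follows from (A) for $i=0$, since $S_a\subseteq G_a\subseteq\dom(S_a)$.

Fix a vertex $x$. Consider the last stable state in which $x$ is free, and let $S_z$ be the strand inserted next. Then $x$
belongs to $G_a$ only for $a\le z$. If $a<z$ and $\dist_{G_a}(x,C_a)\le b$, then $D(x,S_a)<R$ in that state, by
Lemma~\ref{lem:buffer}. By Lemma~\ref{lem:basic}(b) there are at most $m$ such indices $a$. This proves (ii).

For (iii), let $n=10\kappa m^8$, so that $nb=\kappa\delta/2$. For $a\le z$, let $\V_a$ be the set of indices $a'<a$ such that
$D(x,S_{a'})\le nb+R$ just before $S_a$ is inserted. Since $nb+R\le\rho_1$, Lemma~\ref{lem:pool}(a) gives $|\V_a|\le P$.
Since $D$ never decreases,
\begin{equation}\label{eq:interval}
a''<a'\le a\ \text{ and }\ a''\in\V_a\quad\Longrightarrow\quad a''\in\V_{a'}.
\end{equation}
A \emph{step} goes from an index $a$ to an element of $\V_a$. We claim that every $a$ with $\dist_{G_a}(x,C_a)\le nb$ is reached from
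$z$ in at most $n$ steps.

Let $Q$ be a path of length at most $nb$ from $x$ to $C_a$ in $G_a$. Let $Q_k$ be its initial subpath of length $kb$, or all of $Q$
if $Q$ is shorter. Put $a_0=z$, and for $k\ge1$ let $a_k$ be the least index of a cell meeting $Q_k$. Then
$a_0\ge a_1\ge\dots\ge a_n=a$. Suppose that $a_k<a_{k-1}$. Just before $S_{a_{k-1}}$ is inserted, all of $Q_{k-1}$ is free, and
its last vertex $u$ satisfies $\dist_{G_{a_k}}(u,C_{a_k})\le b$. Lemma~\ref{lem:buffer} gives $D(u,S_{a_k})<R$ in that state, and hence
$a_k\in\V_{a_{k-1}}$. This proves the claim.

We finish with a standard count, as in \cite{HOQRS17,Fil24}. Let $g(P,n)$ be the largest number of indices reached from $z$ in
at most $n$ steps, over all systems of sets $\V_a$ of size at most $P$ satisfying \eqref{eq:interval}. Clearly
$g(0,n)=g(P,0)=1$. If $\V_z\ne\emptyset$, let $a^*=\min\V_z$. By \eqref{eq:interval}, $a^*\in\V_a$ whenever $a^*<a\le z$, so
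at most $g(P-1,n)$ indices above $a^*$ are reached. A step from above $a^*$ to below $a^*$ is never the first step, and by
\eqref{eq:interval} it could also be made from $a^*$. So all other reached indices are reached from $a^*$ in at most $n-1$ steps. Thus
$g(P,n)\le g(P-1,n)+g(P,n-1)$, and $g(P,n)\le\binom{n+P}{P}\le(n+1)^P$. \qed

\section{Sparse Covers and Sketches}\label{sec:upper}

We now use the familiar passage from weak reachability to covers and labels \cite{GKS17,EHK,BP25}. Given a partition
from Theorem~\ref{thm:dec}, mark every $\delta$-th vertex of each $S_a$, starting at one end, as a \emph{portal}. Every vertex of $C_a$ is within distance
$2\delta$ of a portal of $S_a$ in $G_a$. Since $S_a$ is a shortest path of $G_a$, at most $2d/\delta+1$ of its portals are
within distance $d$ of any given vertex in $G_a$.

\begin{proof}[Proof of Theorem~\ref{thm:quant}(1)]
Let $\kappa=100$, so that $m=O(h\log h)$, and put $\sigma=240m^8$ and $\tau=7(m+1)$. If $\Delta<\sigma$, the singletons form
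the required cover. Otherwise, apply Theorem~\ref{thm:dec} with $b=2\lfloor\Delta/\sigma\rfloor$. For each portal $\pi$ of each
$S_a$, take the set
\[ \{x:\ \dist_{G_a}(x,C_a)\le b\ \text{ and }\ \dist_{G_a}(x,\pi)\le3\delta\}. \]
These sets have diameter at most $6\delta\le\Delta$, and by (ii) each vertex lies in at most $\tau$ of them.

Given a ball $B$ of radius $\Delta/\sigma$, let $a$ be the least index with $C_a\cap B\ne\emptyset$, and choose
$v\in C_a\cap B$. Every vertex of $B$ is joined to $v$ by a path of length at most $b$ inside $B$, and hence in $G_a$. So
$B$ lies in the set of any portal of $S_a$ within distance $2\delta$ of $v$ in $G_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}(2)]
Let $\kappa=\max\{100,\lceil12/\eps\rceil\}$. Given a graph avoiding $H$ and a threshold $r$, let $G$ be obtained by replacing
every edge with a path of length $10\kappa m^8$. Since $H$ is cubic, the branch vertices of any subdivision of $H$ in $G$ are original vertices, so
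$G$ also avoids $H$. Apply Theorem~\ref{thm:dec} to $G$ with $b=r$. The threshold $r$ in the original graph becomes
$r'=10\kappa m^8r=\kappa\delta/2$ in $G$.

The equality codes of $x$ are the names of the portals $\pi\in S_a$, over all $a$, such that
\[ \dist_{G_a}(x,C_a)\le r'\quad\text{and}\quad\dist_{G_a}(x,\pi)\le r'+2\delta. \]
For each of them, the prefix records $d_x(\pi)=\lceil\dist_G(x,\pi)/\delta\rceil$. The decoder accepts if $x$ and $y$ have a
common portal $\pi$ with $d_x(\pi)+d_y(\pi)\le\kappa/2+6$. This is a disjunction of equality tests selected by the prefixes, and it
does not depend on $r$.

If the decoder accepts, then $\dist_G(x,y)\le r'+6\delta\le(1+\eps)r'$. Conversely, suppose that $\dist_G(x,y)\le r'$. Take a
shortest $x$--$y$ path, let $a$ be the least index of a cell that it meets, and let $v$ be one of its vertices in $C_a$. The path
lies in $G_a$. So any portal $\pi$ of $S_a$ within distance $2\delta$ of $v$ in $G_a$ is listed by both $x$ and $y$, and
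$d_x(\pi)+d_y(\pi)\le(r'+4\delta)/\delta+2=\kappa/2+6$.

By (iii), each vertex has at most $k=(\kappa+5)(10\kappa m^8+1)^P$ codes, and its prefix has $O(k\log\kappa)$ bits. Shorter lists
are padded with positions that are never selected. Since $m=O_H(\log\kappa)$, we have $\log k=O_H(\log^4\kappa)$.
Proposition~\ref{prop:ehk}(a) gives the sketch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lower} gives $(1)\Rightarrow(4)$. If (4) holds, then by monotonicity every graph in $\F$ avoids $H$, so
Theorem~\ref{thm:quant} gives (2) and (3). Each of these implies (1), by Proposition~\ref{prop:ehk}(a) and (d) respectively.
\end{proof}

\end{document}
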